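# Dirac equation with generalized Morse potentials under position-dependent mass and local Fermi velocity: all the exactly solvable cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional Dirac equation with a position-dependent mass and a local Fermi velocity. The electrostatic, pseudoscalar and mass terms may be arbitrary finite sums of commensurate exponentials of the travel-time coordinate, and no relation between mass and velocity is assumed. We prove that the equation can be solved by quadratures or by hypergeometric functions, at uncountably many energies, exactly when it belongs to one of five explicit families. One of these exists only at a special value of a coupling. We then determine every bound state of the five families.

## 1 Introduction

In a strained or compositionally graded Dirac material, the carriers acquire a position-dependent mass (PDM) $m(x)$ and a position-dependent Fermi velocity (PDFV) $v_f(x)$. Bagchi and Ghosh [1] solved such a model for $v_f=\alpha x$ and a linear pseudoscalar potential by mapping it to the Morse problem. They omitted the electrostatic potential and imposed Mustafa's constancy condition $mv_f^2=\text{constant}$ [2]. The same restrictions appear in the later algebraic treatment [3].

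Other Dirac problems with exponential potentials have been solved one at a time. Single exponentials occur in [4, 5] and belong to the classical list recalled in [6]. Exponential electric and magnetic fields in tilted Dirac materials are treated in [7, 8]. The generalized Coulomb problem of Mendrot, de Castro and Alberto [9] leads to the same type of differential system, with a different spectral parameter. Morse potentials containing two exponentials have been solved under spin or pseudospin symmetry [10, 11]. All these works give sufficient conditions for solvability.

Much less is known about necessary conditions. For the Schrödinger equation there are the classifications of Dereziński and Wrochna [12] and of Combot [13]. For the Dirac equation, Stachowiak [14] and Stachowiak and Przybylska [15] studied solvability by quadratures for a single polynomial or rational potential. That notion does not cover the hypergeometric solutions of the Morse problem at a general energy.

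Our aim is to find all the solvable models of exponential type, with three independent couplings and any number of exponentials. We allow changes of variable and of spinor basis that depend arbitrarily on the energy, in the spirit of [13]. The main result is Theorem 1. The model of [1] is a subcase of its family I, and the differential systems of families I, II and IV are of known types. To our knowledge the completeness of the list is new, as is family III. One consequence is that the spin or pseudospin symmetry usually assumed for the massive Morse problem with two exponentials is necessary for its solvability.

Section 2 collects the facts we need about the confluent hypergeometric equation. Section 3 sets up the model and states the classification, which is proved in section 4. Section 5 gives the bound states, and section 6 is a summary.

## 2 Aspects of the confluent hypergeometric system

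We write the confluent hypergeometric equation as

$$
\xi\frac{d\Psi}{d\xi}=\begin{pmatrix}\lambda-\xi/2&p\\ q&-\lambda+\xi/2\end{pmatrix}\Psi \tag{2.1}
$$

with constant $\lambda,p,q$. Its two components obey

$$
\Big(\xi\frac{d}{d\xi}\Big)^2\Psi_\pm=\Big[\nu^2-\Big(\lambda\pm\frac12\Big)\xi+\frac{\xi^2}{4}\Big]\Psi_\pm,\qquad \nu^2=\lambda^2+pq \tag{2.2}
$$

so that $\sqrt\xi\,\Psi_\pm$ are Whittaker functions. Conversely, the upper equation (2.2) is equivalent to (2.1) with $p=1$. A traceless system $z\,d\Phi/dz=(A_0+A_1z)\Phi$ with $A_1^2=b^2\ne0$ takes the form (2.1) when $A_1$ is diagonalized to $-b\sigma_z$ and $\xi=2bz$.

A singular point is called regular if all solutions have at most power growth in sectors, and irregular otherwise. At a regular singular point some solution is a power times a Laurent series [16]. For (2.1), the origin is regular with exponents $\pm\nu$. Infinity is irregular, with the formal fundamental matrix

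$$
T(\xi)\exp\big[(\lambda\ln\xi-\xi/2)\sigma_z\big],\qquad T=1+O(\xi^{-1}),\quad \det T=1 \tag{2.3}
$$

Along any ray, (2.3) is the asymptotic expansion of a true fundamental matrix [16].

In the variable $\ln\xi$, the upper equation (2.2) is the Morse problem [17]. For real $\lambda$ and $\nu^2$, it has a nonzero solution in $L^2((0,\infty),d\xi/\xi)$ exactly when

$$
\nu>0,\qquad \lambda-\nu=n\in\{0,1,2,\dots\} \tag{2.4}
$$

The solution is then $\xi^\nu e^{-\xi/2}L_n^{2\nu}(\xi)$. For the lower equation, $\lambda$ is replaced by $\lambda-1$.

## 3 PDM and PDFV

With $\hbar=1$ and $M=mv_f^2$, the Hamiltonian is

$$
H_D=\sqrt{v_f}\,\sigma_xp_x\sqrt{v_f}+\sigma_yW+\sigma_zM+V \tag{3.1}
$$

We allow any smooth $v_f>0$ for which the travel time $y=\int^x dx/v_f$ ranges over the whole real line. We set $z=e^{\alpha y}$ and measure energies in units of $\alpha$, so that $\alpha=1$. For the velocity used in [1], $z=x$.

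The substitution $(\psi_+,\psi_-)=v_f^{-1/2}(u,-iw)$ is unitary onto $L^2(\mathbb R,dy)^2$. It turns $H_D\psi=E\psi$ into

$$
\dot\Phi=\mathcal A\Phi,\qquad \Phi=\begin{pmatrix}u\\ w\end{pmatrix},\qquad \mathcal A=\begin{pmatrix}W&E-Q\\ P-E&-W\end{pmatrix}=(E-V)J+F \tag{3.2}
$$

Here the dot means $d/dy=z\,d/dz$, and

$$
P=V+M,\quad Q=V-M,\quad J=i\sigma_y,\quad F=W\sigma_z+M\sigma_x
$$

The matrices $J$ and $F$ anticommute, and

$$
\mathcal A^2=\Delta,\qquad \Delta=W^2+M^2-(E-V)^2=W^2+(E-Q)(P-E) \tag{3.3}
$$

A Dirac operator on the line is in the limit-point case at both ends [18]. Its bound states are therefore the square-integrable solutions of (3.2).

Throughout, $V,W,M$ are finite real combinations of rational powers of $z$, of either sign, and are not all constant. Three operations preserve this class:

- *Rotation:* $\Phi\to e^{\theta J}\Phi$, with $\theta$ real and constant, rotates the vector $(W,M)$.
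- *Rescaling:* taking $z^k$ as the new variable, with $k>0$ rational, divides $E,V,W,M$ by $k$.
- *Reflection:* $z\to1/z$, $W\to-W$, $w\to-w$.

We call (3.2) **solvable at the energy $E$** if one of the following holds.

**(a)** Its solutions are Liouvillian, that is, built from rational functions of $z$ by algebraic operations, integrals and exponentials.

**(b)** It has a fundamental matrix

$$
\Phi=\varphi(z)\,R(z)\,\Psi(\xi(z)) \tag{3.4}
$$

Here $\varphi$ is any scalar function, $R$ is a matrix of algebraic functions, and $\xi$ is a nonconstant algebraic function. The matrix $\Psi$ is a fundamental matrix of (2.1) or of the Gauss hypergeometric equation.

All the ingredients of (3.4) may depend on $E$ in any manner. The definition includes solutions in Bessel, Airy and parabolic cylinder functions. It also includes spinors whose components are combinations of contiguous hypergeometric functions.

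**Theorem 1.** *Equation (3.2) is solvable at uncountably many complex energies if and only if rotations, rescalings and reflections bring it to one of the following forms, with real coefficients.*

| Family | Potentials |
|---|---|
| 0 | $W=M=0$, with $V$ arbitrary |
| I | $V=V_0+V_1z,\quad W=W_0+W_1z,\quad M=M_0+M_1z$ |
| II | $Q$ constant, $\quad P=P_0+P_1z+P_2z^2,\quad W=W_0+W_1z$ |
| III | $Q$ constant, $\quad P=P_0+P_1z+P_2z^2,\quad W=-\frac14+W_1z^{1/2}$ |
| IV | $V=V_0+V_1z,\quad W=W_1z^{1/2},\quad M=0$ |

*In these cases it is solvable at all but finitely many energies.*

## 4 Classification of the solvable potentials

We prove necessity in sections 4.1–4.6 and sufficiency in section 4.7. After a rescaling, all powers of $z$ are integers. A subscript $j$ on $V,W,M,F$ denotes the coefficient of $z^j$.

The degree of a formal series in descending powers of $z$ is its highest power. For a vector or matrix we take the maximum over the entries. The dot does not raise degrees.

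### 4.1 Two preliminary facts

Suppose that the potentials have degree $d\ge1$. We always rotate so that $W_d=0$.

**Lemma 1.** *Apart from finitely many $E$, the point $z=\infty$ is irregular. If, at such an energy, there is a nonzero formal solution $z^\rho e^{cz^k}\phi(z)$, where $k\ge1$ is an integer and $\phi$ is a Laurent series in $1/z$, then*

$$
\deg\Delta=2k,\qquad k\le d\le 2k \tag{4.1}
$$

*Proof.* If $V_d=0$, then $M_d\neq 0$ and $\deg\Delta=2d$. If $V_d\ne0$, the coefficient of $z^d$ in $\Delta$ is a nonconstant affine function of $E$. Thus $d\le\deg\Delta\le2d$ for all but at most one $E$.

We also discard any energy with $E\equiv P$ or $E\equiv Q$. Both components of the formal solution are then nonzero. Multiplying the two rows of (3.2) gives

$$
\Delta=\frac{\dot u}{u}\,\frac{\dot w}{w}+W\Big(\frac{\dot u}{u}-\frac{\dot w}{w}\Big)
$$

Both logarithmic derivatives equal $kcz^k+O(1)$, so the last term has degree less than $d$. Hence $c\ne0$ and $\deg\Delta=2k$. At a regular singular point there would be a solution with $c=0$. ∎

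By reflection, a negative power in the potentials makes $z=0$ irregular, again apart from finitely many $E$.

**Lemma 2.** *Apart from countably many $E$, the eigenvalues of the monodromy around $z=0$ are not roots of unity.*

*Proof.* The monodromy has determinant one and its trace is entire in $E$. It suffices to show that the trace is not constant. Put $z=e^{i\tau}$, $E=is$ and $\Phi=e^{-s\tau J}Y$, with $s$ real. Then

$$
\frac{dY}{d\tau}=i\big(-VJ+e^{2s\tau J}F\big)Y
$$

The coefficients are bounded uniformly in $s$, and the last term oscillates. One integration by parts shows that it contributes $O(1/s)$ over $0\le\tau\le2\pi$. The trace is therefore $2\cos2\pi(s+iV_0)+O(1/s)$, which has no limit as $s\to\infty$. ∎

### 4.2 The argument of the hypergeometric function

Assume that (b) holds for uncountably many $E$, and discard the exceptional energies of the two lemmas.

Taking determinants in (3.4) shows that $\varphi$ has power growth. The Gauss equation would then make both $z=0$ and $z=\infty$ regular, contrary to Lemma 1. So $\Psi$ solves (2.1). Since $\det\Phi$ and $\det\Psi$ are constant, $\varphi$ is algebraic. We may therefore take $\varphi=1$ and $\det R=1$.

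Let $X$ be the compact Riemann surface on which $z$, $\xi$ and $R$ are meromorphic. By Lemma 2, $\Phi$ has infinitely many branches. The monodromy of $\Psi$ around $\xi=0$ must then have infinite order. Consequently, at a point of $X$, the matrix $\Phi=R\Psi(\xi)$ is

- meromorphic if $\xi\ne0,\infty$,
- branched and of power growth if $\xi=0$,
- irregular if $\xi=\infty$.

On the other hand, $\Phi$ is holomorphic where $z\ne0,\infty$, and it is branched at every point over $z=0$ or $z=\infty$.

Since $\xi$ has a zero, one of the two ends is regular. By Lemma 1, after a reflection if necessary, $V,W,M$ are polynomials in $z$. Now $z=0$ is regular, with exponents $\pm\nu\notin\mathbb Q$, and $z=\infty$ is irregular. The list above shows that $\xi$ and $z$ have the same zeros and the same poles on $X$.

At each of these points, let $k>0$ be the ratio of the order of $\xi$ to the order of $z$. At a pole, $k$ is the order of exponential growth of the solutions as $z\to\infty$. It is thus the same at every pole.

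At a zero, comparison of monodromies gives $\nu\equiv\pm k\nu'$ modulo $\mathbb Q$, where $\pm\nu'$ are the exponents of $\Psi$. Since $\nu\notin\mathbb Q$, we have $\nu'\notin\mathbb Q$, and $k$ is the same at every zero.

A meromorphic function has as many zeros as poles, so the two values of $k$ agree. Hence

$$
\xi=\text{constant}\times z^k \tag{4.2}
$$

The algebraic matrix $R=\Phi\Psi^{-1}$ now continues holomorphically along every path in $\mathbb C\setminus\{0\}$. It is therefore a Laurent polynomial in some root $z^{1/N}$.

There are only countably many pairs $(k,N)$, so one pair occurs for uncountably many $E$. We keep these energies and rescale so that $k$ is an integer and $R$ is a Laurent polynomial in $z$.

### 4.3 A hidden symmetry

Let $\zeta=e^{2\pi i/k}$, and let a tilde denote the substitution $z\to\zeta z$. The system obeyed by $\Psi(\xi(z))$ involves only $z^k$. Therefore $G=\tilde RR^{-1}$ satisfies

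$$
\dot G=\tilde{\mathcal A}G-G\mathcal A,\qquad \det G=1 \tag{4.3}
$$

If $G_jz^j$ is the lowest term of $G$, then $jG_j=[\mathcal A(0),G_j]$. This commutator map has the eigenvalues $0,\pm2\nu$. Hence $j=0$, and $G$ is a polynomial.

To bound its degree, we use (2.3) and put

$$
\hat R=R\,T(\xi)=\begin{pmatrix}u_1&u_2\\ w_1&w_2\end{pmatrix},\qquad \det\hat R=1
$$

Let $n_1,n_2$ be the degrees of the two columns. Then

$$
G=\hat R(\zeta z)\hat R(z)^{-1},\qquad \mathcal A=k\Big(\lambda-\frac\xi2\Big)\hat R\sigma_z\hat R^{-1}+\dot{\hat R}\hat R^{-1} \tag{4.4}
$$

Every entry of $G$ and of $\dot{\hat R}\hat R^{-1}$ is bilinear in the two columns, so it has degree at most $n_1+n_2$.

The entries of $\hat R\sigma_z\hat R^{-1}$ are $\pm(u_1w_2+u_2w_1)$, $-2u_1u_2$ and $2w_1w_2$. Up to constant factors, they are the coefficients of the product of the two linear forms defined by the columns. This matrix therefore has degree exactly $n_1+n_2$. It follows that $d=k+n_1+n_2$, and so

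$$
\deg G\le d-k \tag{4.5}
$$

The columns of $\hat R$ also supply formal solutions as in Lemma 1, so (4.1) holds.

### 4.4 The case $d=k$

Here $G$ is constant. Writing $\mathcal A=\sum_j A_jz^j$, equation (4.3) becomes

$$
GA_jG^{-1}=\zeta^jA_j
$$

If $A_j=0$ for all $0<j<k$, we have family I in the variable $z^k$.

Otherwise $G$ is not scalar, and the traceless matrices commuting with it form a line. This line contains $A_k\ne0$ and $A_0=(E-V_0)J+F_0$. Thus $A_0$ is a multiple of $A_k$ at more than one energy. This forces $A_k\propto J$ and $F_0=0$.

In particular $G$ commutes with $J$. For $0<j<k$ we get $V_j=\zeta^jV_j$, so $V_j=0$. If $A_j\ne0$, then $A_j^2=W_j^2+M_j^2$ is a nonzero scalar. Hence $\zeta^{2j}=1$ and $j=k/2$. A rotation and a rescaling give family IV.

### 4.5 The case $k<d\le2k$

Now $\deg\Delta<2d$, so $M_d^2=V_d^2\ne0$. Rotating $(W,M)$ through $\pi$ if necessary, we take $M_d=V_d$. Then $\deg P=d$.

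Consider the differential equation in (4.3) for polynomial matrices of degree at most $d-k$. It is a finite homogeneous linear system whose coefficients are polynomial in $E$. It has a nonzero solution for infinitely many $E$, so its maximal minors vanish identically. It therefore has a solution polynomial in $E$,

$$
K=\sum_{l=0}^nK_l(z)E^l,\qquad K_n\ne0,\quad \deg K_l\le d-k\le k
$$

We compare powers of $E$, as in the AKNS recursion [19], with $K_{-1}=0$. The order $E^{n+1}$ gives $[J,K_n]=0$. At order $E^n$, the parts commuting and anticommuting with $J$ give

$$
\dot K_n=-(\tilde V-V)JK_n,\qquad \tilde FK_n-K_nF=[K_{n-1},J] \tag{4.6}
$$

A nonzero $\tilde V-V$ would have positive degree, which the first equation forbids. Thus $V$ is a polynomial in $z^k$, and $K_n$ is constant. Since $\deg V=d$, we obtain $d=2k$.

The coefficient of $z^{2k}$ in the second equation gives $[\sigma_x,K_n]=0$, so $K_n$ is scalar. Hence $\deg(\tilde F-F)\le k$, and $W$ has no powers strictly between $k$ and $2k$. As $W_d=0$, this means $\deg W\le k$.

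By (3.3) and (4.1), the product $(E-Q)(P-E)$ now has degree at most $2k=\deg P$. So $Q$ is constant, and $P=2V-Q$ is quadratic in $z^k$.

It remains to find $W$, for which we return to $G$ at a fixed energy. The upper right entries of (4.4) are

$$
G_{12}=u_1\tilde u_2-\tilde u_1u_2,\qquad E-Q=k(\xi-2\lambda)u_1u_2+u_1\dot u_2-\dot u_1u_2
$$

The second relation gives $\deg(u_1u_2)=-k$. The polynomial $G_{12}$ then has negative degree and must vanish. The upper right entry of (4.3) gives $G_{11}=G_{22}$, so

$$
G=\pm\begin{pmatrix}1&0\\ r&1\end{pmatrix}
$$

The first column of (4.3) reads

$$
W-\tilde W=(E-Q)r,\qquad \dot r=-(W+\tilde W)r \tag{4.7}
$$

If $r=0$, then $W=W_0+W_kz^k$, which is family II.

If $r\ne0$, the polynomial $W+\tilde W=-\dot r/r$ is bounded at infinity. It is therefore a constant $-j$, and $r\propto z^j$ with $0<j\le k$. Then $W=-j/2+W_jz^j$ and $\zeta^j=-1$. So $j=k/2$, and a rescaling gives family III.

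### 4.6 Solvability by quadratures

Assume now that (a) holds for uncountably many $E$. After a reflection and a rotation, $d\ge1$ and $W_d=0$. Negative powers of $z$ are allowed here. We show that $F=0$.

A second-order equation with rational coefficients and Liouvillian solutions has a solution with algebraic logarithmic derivative [20]. For $E\not\equiv Q$, some solution of (3.2) thus has $w/u$ algebraic. This ratio can branch only at $0$ and $\infty$, so it is rational in a root of $z$.

After a rescaling, we can fix $n$ so that, for infinitely many $E$, a nonzero polynomial vector $\phi$ of degree at most $n$ satisfies

$$
\det(\phi,\dot\phi-\mathcal A\phi)=0 \tag{4.8}
$$

These equations are homogeneous in the coefficients of $\phi$. By elimination theory, the energies admitting a nonzero solution form an algebraic subset of $\mathbb C$. This subset is infinite, so it is all of $\mathbb C$.

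Take $E$ real and large. On $1\le z\le2$, the polar angle of any nonzero real solution obeys $\dot\vartheta=-E+O(1)$. Its ratio $w/u$ then has more than $n$ poles, so no such solution is proportional to $\phi$. Therefore $\phi$ and its complex conjugate $\bar\phi$ are proportional to two independent solutions. If $\Phi$ is the fundamental matrix they form, then

$$
K=\Phi\sigma_z\Phi^{-1}=(\phi,\bar\phi)\,\sigma_z\,(\phi,\bar\phi)^{-1}
$$

is rational and has no poles in $\mathbb C\setminus\{0\}$. It is a traceless Laurent polynomial, with powers between $-2n$ and $2n$, and it obeys

$$
\dot K=[\mathcal A,K] \tag{4.9}
$$

As in section 4.5, equation (4.9) then has a nonzero traceless solution with entries in $\mathbb C[E,z,z^{-1}]$. We now let $K$ denote this solution. By (4.9), the scalar $K^2$ depends only on $E$.

Give $z$ the weight $1$ and $E$ the weight $d$, and mark the part of highest weight by a star. Then

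$$
\mathcal A^*=(E-V_dz^d)J+M_dz^d\sigma_x,\qquad [\mathcal A^*,K^*]=0
$$

Thus $K^*=\rho\mathcal A^*$ for a nonzero rational function $\rho$. In particular $(K^*)^2\neq0$. It is then the leading term of $K^2$, a constant times a power of $E$.

Suppose $M_d\ne0$. The $\sigma_x$ component shows that $\rho\in\mathbb C[E,z,z^{-1}]$. Both factors $E-(V_d\pm M_d)z^d$ of $(\mathcal A^*)^2$ would then divide a power of $E$, which is impossible.

So $M_d=0$ and $V_d\ne0$. Write $K=\kappa J+K^\perp$, where $K^\perp$ anticommutes with $J$. Then $\kappa^*$ is a constant times a power of $E$, and (4.9) gives

$$
\kappa[F,J]=\dot K^\perp-(E-V)[J,K^\perp]
$$

If $F\ne0$, the leading part of the left side is a monomial times a nonzero constant matrix. The leading part of the right side is divisible by $E-V_dz^d$. This is a contradiction, so $F=0$, which is family 0.

### 4.7 Solvability of the five families

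Family 0 is solved by $\Phi=\exp\big(J\int(E-V)\,dy\big)$.

Family I reduces to (2.1) if $A_1^2=W_1^2+M_1^2-V_1^2\ne0$. If $A_1^2=0$, a rotation gives $W_1=0$ and $M_1=V_1$, which lies in family II.

In families II and III, put $D=E-Q\ne0$. Then $w=(\dot u-Wu)/D$ and

$$
\ddot u=Uu,\qquad U=W^2+\dot W+D(P-E)=\nu^2-\ell z+b^2z^2 \tag{4.10}
$$

where

$$
\begin{aligned}
\text{II:}&\quad \nu^2=W_0^2+D(P_0-E),&&\ell=-W_1(2W_0+1)-DP_1,&&b^2=W_1^2+DP_2\\
\text{III:}&\quad \nu^2=\tfrac1{16}+D(P_0-E),&&\ell=-W_1^2-DP_1,&&b^2=DP_2
\end{aligned} \tag{4.11}
$$

In family III, the value $-\frac14$ cancels the term $z^{1/2}$ in $W^2+\dot W$.

For $b\ne0$, equation (4.10) is (2.2) with $\xi=2bz$ and $\lambda+\frac12=\ell/2b$. For $b=0\ne\ell$, it is (2.2) with $\xi=4\sqrt{-\ell z}$, $\lambda=-\frac12$ and $\nu$ doubled. Since the potentials are not all constant, $b$ and $\ell$ vanish together at no more than one energy.

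Family IV resembles the exponential two-state models reviewed in [21]. The functions $f=z^{1/4}(u-iw)$ and $h=z^{-1/4}(u+iw)$ satisfy

$$
\dot f=\big[\tfrac14+i(E-V)\big]f+W_1zh,\qquad \dot h=W_1f-\big[\tfrac14+i(E-V)\big]h
$$

This reduces to (2.1) when $V_1\ne0$. When $V_1=0$, the model is in family I after a rescaling. This completes the proof of Theorem 1. ∎

### 4.8 Consequences for the Morse potential

Let each of $V,W,M$ be an arbitrary quadratic polynomial in $z$. This is the nine-parameter Dirac–Morse problem. Suppose that both $z$ and $z^2$ occur and that $F\neq0$.

Matching powers in Theorem 1 leaves family II in the variable $z$, family III with $P_2=0$ in the variable $z^2$, and family IV in the variable $z^2$. The first two amount to

$$
V_2^2=W_2^2+M_2^2,\qquad V_1V_2=W_1W_2+M_1M_2 \tag{4.12}
$$

The last has $V_1=0$ and $F=F_1z$. These are the only solvable cases.

For $W=0$ and $M_0\ne0$, the condition says that $V-M$ or $V+M$ is constant. The symmetry assumed in works such as [10, 11] is therefore forced. In particular, the potential $z^2-2z$ is not solvable for a massive particle, in either purely electrostatic or purely scalar coupling.

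Theorem 1 also rules out every model with $F\ne0$ that contains both growing and decaying exponentials, such as $\cosh y$.

## 5 Bound states of the Morse families

Equation (3.2) gives $|d\ln|\Phi|/dy|\le\sqrt{W^2+M^2}$. In families 0 and IV this bound is integrable at $y=-\infty$, so they have no bound states. In all cases the eigenvalues are simple, because the Wronskian of two square-integrable solutions is both constant and integrable.

### 5.1 Families II and III

Let $\chi=\exp\int W\,dy$, and set $W_0=-\frac14$ in family III.

**Theorem 2.** *A real $E\ne Q$ is an eigenvalue exactly when the quantities (4.11) satisfy*

$$
\nu>0,\qquad b>0,\qquad \ell=b(2n+1+2\nu) \tag{5.1}
$$

*for some $n=0,1,2,\dots$. The eigenspinor is*

$$
u=z^\nu e^{-bz}L_n^{2\nu}(2bz),\qquad w=\frac{\dot u-Wu}{E-Q}
$$

*The energy $E=Q$ is an eigenvalue in exactly two cases:*

- *$W_0<0<W_1$, with $(u,w)=(0,\chi^{-1})$;*
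- *$W_1<0<W_0$ and $\int_{\mathbb R}M\chi^2dy=0$, with $(u,w)=\big(\chi,\,2\chi^{-1}\int_{-\infty}^yM\chi^2dy\big)$.*

*Proof.* Let $E\ne Q$. If $b^2>0$, the claim follows from (2.4), and the resulting $w$ decays at both ends. If $b=0$ and $\ell\le0$, decay at $-\infty$ requires $\nu^2>0$. Then $U>0$ everywhere, and there is no bound state.

In the remaining cases $U\to-\infty$ as $y\to\infty$. By the Liouville–Green theorem [22], a nonzero real solution has, up to a constant factor,

$$
u=|U|^{-1/4}\big(\cos\tau+o(1)\big),\qquad \dot u=-|U|^{1/4}\big(\sin\tau+o(1)\big),\qquad \dot\tau=|U|^{1/2}
$$

The sign of $W$ is eventually constant. On a fixed fraction of every period, $\dot u$ and $-Wu$ therefore do not have opposite signs, and $|\dot u|\geq\frac12|U|^{1/4}$. Hence $w$ is not square integrable.

For $E=Q$, equation (3.2) gives $u=C\chi$ and $d(\chi w)/dy=2CM\chi^2$. If $C=0$, we need $\chi^{-1}\in L^2$, which is the first case.

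If $C\ne0$, we need $\chi\in L^2$, that is, $W_1<0<W_0$. The function $\chi w$ is integrable and has limits at both ends, so these limits vanish. This gives the integral condition. When it holds, $w=O((1+z)\chi)$ is square integrable. ∎

Levels at $E=Q$ are the isolated solutions discussed for other potentials in [23].

Family III also binds away from $E=Q$. For $W=-\frac14+\sqrt z$ and $V=M=\frac12\big(1-\frac52z+z^2\big)$, direct substitution confirms the bound state

$$
E=1,\qquad u=z^{1/4}e^{-z},\qquad w=\big(\tfrac12-\sqrt z-z\big)u
$$

### 5.2 Family I

For $v_f=x$, this family has the mass $m=(M_0+M_1x)/x^2$ together with linear $V$ and $W$. Put $\omega_1=\sqrt{W_1^2+M_1^2}$. If $|V_1|<\omega_1$, a rotation brings the potentials to

$$
W=\omega_0-\omega_1z,\qquad M=\mu,\qquad V=V_0+\beta\omega_1z
$$

where

$$
\omega_0=-\frac{W_0W_1+M_0M_1}{\omega_1},\qquad \mu=\frac{W_0M_1-M_0W_1}{\omega_1},\qquad \beta=\frac{V_1}{\omega_1}
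$$

We also define

$$
\gamma=\sqrt{1-\beta^2},\qquad g=\sqrt{\omega_0^2+\mu^2},\qquad s_n=\omega_0-n\gamma,\qquad S=e^{-\frac12\sigma_x\operatorname{artanh}\beta}
$$

**Theorem 3.** *If $|V_1|\ge\omega_1$, there are no bound states. If $|V_1|<\omega_1$, the eigenvalues are exactly*

$$
E=V_0+\beta s_n+\gamma t \tag{5.2}
$$

*where $(n,t)$ runs over*

$$
\begin{aligned}
&n=0,\quad t=\mu,&&\text{provided that }\gamma\omega_0>\beta\mu\\
&n\ge1,\quad t=\pm\sqrt{g^2-s_n^2},&&\text{provided that } n<(\omega_0\mp\beta g)/\gamma
\end{aligned} \tag{5.3}
$$

*With $\nu=\gamma s_n-\beta t$ and $\xi=2\gamma\omega_1z$, the normalized eigenspinors in the rotated basis are*

$$
\Phi=\mathcal N\,\xi^\nu e^{-\xi/2}\,S\begin{pmatrix}L_n^{2\nu}(\xi)\\ c\,L_{n-1}^{2\nu}(\xi)\end{pmatrix} \tag{5.4}
$$

*For $n\geq1$,*

$$
c=\frac{\mu-t+n\beta}{n},\qquad \mathcal N^2=\frac{\gamma\nu\,n!}{\Gamma(n+2\nu+1)}\,\frac{t+\mu-n\beta}{t}
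$$

*For $n=0$, we have $c=0$ and $\mathcal N^2=\gamma/\Gamma(2\nu)$.*

*Proof.* If $|V_1|=\omega_1$, the model is in family II with constant $W$ and $b=0$, so Theorem 2 applies.

If $|V_1|>\omega_1$, the reduction to (2.1) has imaginary $b$. Since $2b\lambda=-\operatorname{tr}(A_0A_1)$ is real, $\lambda$ is also imaginary. Both exponentials in (2.3) then have constant modulus, and no nonzero solution decays.

Now let $|\beta|<1$ and $\varepsilon=E-V_0$. We remove the electric term by a Lorentz boost, as in [24]. The function $\Psi=S^{-1}\Phi$ obeys (2.1) with

$$
\lambda=\frac{\omega_0-\beta\varepsilon}{\gamma},\quad p=\mu+\eta,\quad q=\mu-\eta,\quad \eta=\frac{\varepsilon-\beta\omega_0}{\gamma},\quad \nu^2=g^2-\varepsilon^2
$$

Applying (2.4) to both components, a bound state requires $\nu>0$ and $\lambda=\nu+n$.

For $n=0$ the lower component vanishes, which requires $q=0$. For $n\ge1$, write $L_n=L_n^{2\nu}$ and use

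$$
\xi L_n'=nL_n-(n+2\nu)L_{n-1},\qquad \xi L_{n-1}'+(n+2\nu-\xi)L_{n-1}=nL_n
$$

These show that (5.4) is a solution when $nc=q$ and $pc=-(n+2\nu)$. The two conditions agree because $pq=\nu^2-\lambda^2$.

The condition $\lambda=\nu+n$ reads $\gamma\nu+\beta\varepsilon=s_n$. Setting $t=\gamma\varepsilon-\beta\nu$, we obtain

$$
s_n^2+t^2=g^2,\qquad \varepsilon=\beta s_n+\gamma t,\qquad \nu=\gamma s_n-\beta t,\qquad \eta=t-n\beta
$$

For $n=0$, the condition $q=0$ gives $t=\mu$, and $\nu>0$ is the first line of (5.3).

For $n\ge1$, write $s_n=g\cos\theta$, $t=\pm g\sin\theta$ and $\pm\beta=\cos\theta_0$, with $\theta,\theta_0\in[0,\pi]$. Then $\nu=g\sin(\theta_0-\theta)$, which is positive exactly when $s_n>\pm\beta g$. Since $s_n<g$, this inequality also makes $t$ real and nonzero. This is the second line of (5.3).

For the normalization, the identity $L_n^{2\nu}=\sum_{j\le n}L_j^{2\nu-1}$ and orthogonality give, for $n'\ge n$,

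$$
\int_0^\infty\xi^{2\nu-1}e^{-\xi}L_nL_{n'}\,d\xi=I_n,\qquad I_n=\frac{\Gamma(n+2\nu+1)}{2\nu\,n!}
$$

As $S^2=(1-\beta\sigma_x)/\gamma$, we find $\mathcal N^{-2}=I_0/\gamma$ for $n=0$. For $n\ge1$,

$$
\mathcal N^{-2}=\frac{I_n+(c^2-2\beta c)I_{n-1}}{\gamma}=\frac{2t\,I_n}{\gamma(\eta+\mu)}
$$

which is the stated value. ∎

For $V=0$ and $\mu=\frac12$, formula (5.2) gives $E^2=\frac14+\omega_0^2-(\omega_0-n)^2$ with $n<\omega_0$, in agreement with [1]. At $n=0$ only $E=+\frac12$ occurs. The lower component is a multiple of $x^{\nu-1/2}e^{-\omega_1x}L_{n-1}^{2\nu}(2\omega_1x)$ and vanishes for $n=0$. This corrects equation (4.10) of [1], which does not vanish there.

The electrostatic potential can create levels. For $\omega_0=1$ and $\mu=0$, there is one bound state at $\beta=0$ and there are three at $\beta=\frac45$. Whenever $\omega_0+g>0$, their number diverges as $|\beta|\to1$, although none remains at $|\beta|=1$.

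## 6 Summary

We have classified the solvable Dirac equations with PDM and PDFV whose three couplings are finite sums of commensurate exponentials of the travel time. A hypergeometric solution forces a discrete symmetry of the equation, and a degree bound for that symmetry leaves four families. Quadratures add only the case $W=M=0$. Theorems 2 and 3 give all the bound states of these families, including the model of [1] extended by an electrostatic potential and a nonconstant $mv_f^2$.

Every other potential of this class is solvable, in the sense of section 3, at no more than countably many energies. The classification does not exclude quasi-exact solutions at such energies. It does not cover incommensurate exponents or potentials with poles at nonzero $z$.
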